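\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb, a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ha}{H^2_{\rm anti}}
\newcommand{\cle}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Invertibility of Toeplitz operators is undecidable]{Invertibility of Toeplitz operators on the bidisc and the symmetrized bidisc is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Toeplitz operator with continuous symbol on the Hardy space of the disc is invertible exactly when the symbol has no zeros and has winding number zero. In two variables the analogous condition characterizes only Fredholmness, and a criterion for invertibility has been sought since about 1970. We show that no effective criterion exists, either on the bidisc or on the symmetrized bidisc, even for scalar rational symbols with rational coefficients.
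\begin{enumerate}
\item Theorem I reduces the halting problem to the invertibility of Fredholm Toeplitz operators of index zero with scalar rational symbols on the bidisc.
\item Theorem II converts a class of Toeplitz operators on the symmetrized bidisc into operators on functions of one variable.
\item Theorem III proves undecidability on the symmetrized bidisc.
\item Theorem IV proves it for trigonometric polynomials, either $2\times2$ in two variables or scalar in four variables.
\item Theorem V shows that these problems are equivalent to the halting problem, that the Coburn alternative is undecidable, and that the norm of the inverse has no computable bound.
\end{enumerate}
\end{abstract}
\maketitle

\section{Toeplitz operators and the halting problem - preliminaries}

Much of the theory that grew out of the paper of Brown and Halmos \cite{BH} rests on one fact. If $\varphi$ is continuous on the circle, then $T_\varphi$ is invertible on $H^2(\mathbb D)$ if and only if $\varphi$ has no zeros and has winding number zero. The condition makes $T_\varphi$ Fredholm of index zero, and Coburn's alternative \cite{Coburn}, that $T_\varphi$ or $T_\varphi^*$ is injective, does the rest.

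The Fredholm half of this argument was extended to two variables in the work of Simonenko \cite{Simonenko}, Strang \cite{Strang} and Douglas and Howe \cite{DH}. For a continuous symbol, $T_\varphi$ is Fredholm on $H^2(\mathbb D^2)$ if and only if $\varphi$ has no zeros and both its winding numbers vanish. The index is then zero. However, Douglas and Howe found such an operator which is not invertible. Osher \cite{Osher} counted the inversion of these \emph{quarter-plane} operators among the basic unsolved problems of classical analysis. Special classes of symbols were treated by Malyshev \cite{Malyshev}, Osher, Strang, Douglas \cite{Douglas} and Radlow \cite{Radlow}; see Chapter 8 of \cite{BS}.

Bhattacharyya, Das and Sau \cite{BDS} began the study of Toeplitz operators on the symmetrized bidisc
$$\mathbb G=\{(x+y,xy):|x|<1,\ |y|<1\},$$
and the study was continued in \cite{DS}. They showed that much of the algebraic theory of Brown and Halmos survives there and that Coburn's alternative does not. The invertibility problem therefore arises on $\mathbb G$ as well. We shall prove that on both domains it is algorithmically unsolvable.

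Undecidability is known for kernels of matrices over certain group rings \cite{Grabowski} and for the spectral gap of quantum spin systems \cite{CPW}. As in those papers, we simulate a machine. The new difficulty is that a scalar convolution has no internal states in which to keep the program.

We write $H^2$ for $H^2(\mathbb D^2)$ and $P$ for the projection of $L^2(\mathbb T^2)$ onto it, so that $T_\varphi u=P(\varphi u)$. The flip is denoted by
$$\sigma u(x,y)=\tilde u(x,y)=u(y,x),$$
and $\Ha=\{u\in H^2:\sigma u=-u\}$. Let $\pi(x,y)=(x+y,xy)$ and $b\Gamma=\pi(\mathbb T^2)$. The Hardy space $H^2(\mathbb G)$ is the space of holomorphic functions on $\mathbb G$ for which $f\mapsto 2^{-1/2}(x-y)\,f\circ\pi$ is a unitary onto $\Ha$. This unitary carries the Toeplitz operator with symbol $\varphi\in L^\infty(b\Gamma)$ to the restriction of $T_{\varphi\circ\pi}$ to $\Ha$; see Section 2 of \cite{BDS}. We make this identification throughout.

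\begin{definition}
A \emph{rational symbol} on $\mathbb T^d$, or on $b\Gamma$, is a quotient of two polynomials with rational coefficients whose denominator has no zeros on that set.
\end{definition}

A rational symbol is thus a finite object which can be given to an algorithm. If a rational symbol on $\mathbb T^2$ is symmetric, then multiplying its numerator and denominator by the flip of the denominator shows that it comes from a rational symbol on $b\Gamma$.

Let $\mathcal A$ be the algebra of functions $a(x,w)=\sum a_{ij}x^iw^j$ holomorphic near the closed bidisc. We regard these as symbols by putting
$$w=\bar y=1/y .$$
Then $T_a=\sum a_{ij}T_x^iT_y^{*j}$. Since $T_x$ and $T_y^*$ commute, we have the well-known rule
\begin{equation}\label{mult}
T_aT_{a'}=T_{aa'}\qquad(a,a'\in\mathcal A).
\end{equation}
In particular, $T_a^{-1}=T_{1/a}$ if $a$ has no zeros on the closed bidisc.

Call two operators \emph{coupled} if their kernels are isomorphic and their algebraic cokernels are isomorphic. If one of them is invertible, or Fredholm of index zero, then so is the other. The next lemma is a simple form of the coupling method of \cite{BGK}.

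\begin{lemma}\label{coupling}
Let $T_1,T_2,T_3$ be operators on $\mathcal H$ which are respectively surjective, invertible and injective. Let $V:\mathcal K\to\mathcal H$ be injective with range $\ker T_1$, and let $R:\mathcal H\to\mathcal K$ be surjective with kernel $\Ran T_3$. Then $T_1T_2T_3$ and $RT_2^{-1}V$ are coupled.
\end{lemma}

\begin{proof}
Both kernels are isomorphic to $T_2\Ran T_3\cap\ker T_1$. Both cokernels are isomorphic to $\mathcal H/(T_2\Ran T_3+\ker T_1)$.
\end{proof}

From now on, $\cle$ is a fixed recursively enumerable set of non-negative integers. The case of interest is the halting set. Let $\mathcal N$ be the set of positive integers congruent to $3$ modulo $6$. The following encoding goes back to Minsky \cite{Minsky} and Conway \cite{Conway}.

\begin{lemma}\label{machine}
There are a positive multiple $D$ of $6$, a number $n_0\in\mathcal N$ and a map $f$ from $\mathcal N$ to the positive multiples of $3$ with the following properties.
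\begin{enumerate}
\item For each $r$ in $\mathcal S=\{r\in\mathcal N:r<D\}$ there is an integer $a_r\ge1$ such that $f(Dk+r)=a_rk+f(r)$ for all $k\geq 0$.
\item Put $n_e=5^en_0$. The orbit $n_e,f(n_e),f(f(n_e)),\dots$ reaches an even number if $e\in\cle$, and stays in $\mathcal N$ forever if $e\notin\cle$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Minsky}, there is a register machine which, started with $e$ in its first register and zero in the others, halts exactly when $e\in\cle$. Its instructions have the form ``add $1$ to register $j$ and go to $i'$\,'' or ``if register $j$ is positive, subtract $1$ and go to $i'$; otherwise go to $i''$\,''. Attach distinct primes $\alpha_i\geq5$ to the instructions and $\beta_j\ge5$ to the registers, with $\beta_1=5$. Attach the prime $2$ to the halting label. Encode instruction $i$ with register contents $(k_j)$ by $3\alpha_i\prod\beta_j^{k_j}$. Let $D$ be $3$ times the product of all the attached primes, and let $n_0$ encode the initial instruction with empty registers.

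If $n\in\mathcal N$ is divisible by exactly one $\alpha_i$, let $f(n)/n$ be $\beta_j\alpha_{i'}/\alpha_i$, $\alpha_{i'}/(\beta_j\alpha_i)$ or $\alpha_{i''}/\alpha_i$, as that instruction requires. Otherwise let $f(n)=n$. Then $f$ performs one step of the machine. The ratio $f(n)/n$ depends only on $n$ modulo $D$, and its denominator divides $D$.
\end{proof}

Generating functions of such maps have been used for the Collatz problem since \cite{BM}. We need only the observation that the graph of $f$ is the support of a rational function in $\mathcal A$:
\begin{equation}\label{K}
K(x,w)=\sum_{r\in\mathcal S}\frac{x^{f(r)}w^r}{1-\frac12x^{a_r}w^D}=\sum_{n\in\mathcal N}2^{-\lfloor n/D\rfloor}x^{f(n)}w^n .
\end{equation}
Every sequence of symbols below is given by one formula involving $n_e$ and finitely many rational constants which do not depend on $e$. Such a sequence is computable.

\section{Invertibility on the bidisc}

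A single linear factor in the symbol makes it possible to prescribe an infinite matrix to which the Toeplitz operator is coupled.

\begin{proposition}\label{matrix}
Let $0<\theta<1$, and let $\gamma\in\mathcal A$ have no zeros on the closed bidisc. Put $\varphi=(1-\theta\bar xy)/\gamma$. Then $T_\varphi$ on $H^2$ is coupled to the operator $L$ on $H^2(\mathbb D)$ whose matrix entries $L_{mn}=\langle Ly^n,y^m\rangle$ are given by
\begin{equation}\label{genfn}
\sum_{m,n\ge0}L_{mn}x^mw^n=\frac{\gamma(\theta x,w)}{1-xw}.
\end{equation}
\end{proposition}

\begin{proof}
We have $T_\varphi=T_x^*\,T_{1/\gamma}\,T_{x-\theta y}$. The kernel of $T_x^*$ consists of the functions of $y$ alone; let $V$ be their inclusion in $H^2$. Put $Ru(y)=u(\theta y,y)$. Expansion in powers of $x$ gives $\|R\|\le(1-\theta^2)^{-1/2}$, and $R$ is onto since $RV=I$.

If $Ru=0$, then $u/(x-\theta y)$ is holomorphic on $\mathbb D^2$. It lies in $H^2$ because $|x-\theta y|\ge r(1-\theta)$ on $r\mathbb T^2$. So $\ker R=\Ran T_{x-\theta y}$. By Lemma \ref{coupling} and \eqref{mult}, $T_\varphi$ is coupled to $L=RT_\gamma V$. Finally,
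$$Ly^n=\sum_{i\geq0}\sum_{j\le n}\gamma_{ij}\theta^iy^{n-j+i},$$
which is \eqref{genfn}.
\end{proof}

\begin{theorem}\label{bidisc}
There is a computable sequence of rational symbols $\varphi_e$ on $\mathbb T^2$ such that each $T_{\varphi_e}$ is Fredholm of index zero on $H^2(\mathbb D^2)$, and $T_{\varphi_e}$ is invertible if and only if $e\in\cle$.
\end{theorem}

\begin{proof}
Take $\theta=3/4$. For a rational number $\eps>0$, put
\begin{gather*}
K_e=x^{n_e}w+K(x,w)+\frac{xw^2}{1-\frac12w^2},\\
\gamma_e=\Big(1-\frac23xw\Big)^2-\eps\Big(1-\frac43xw\Big)K_e,\qquad
\varphi_e=\frac{1-\theta\bar xy}{\gamma_e}.
\end{gather*}
The Taylor coefficients of $K_e$ are non-negative and their sum is a finite number independent of $e$. Hence the matrices $\mathbf K_e$ with generating functions $K_e(\theta x,w)$ are uniformly bounded. Since $|1-\frac23xw|^2\geq\frac19$ on the closed bidisc, we can fix $\eps$ so that, for all $e$, we have $|\gamma_e|\ge\frac1{10}$ there and $\eps\|\mathbf K_e\|<\frac14$.

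The right side of \eqref{genfn} is now
$$1+\frac14\sum_{n\ge2}(xw)^n-\eps K_e(\theta x,w).$$
Thus $L=L'-\eps\mathbf K_e-\langle\,\cdot\,,y\rangle y$, where $L'=\operatorname{diag}(1,1,\frac14,\frac14,\dots)$. This is a rank one perturbation of an invertible operator. It is therefore Fredholm of index zero, and it is invertible if and only if the number
$$\langle(L'-\eps\mathbf K_e)^{-1}y,y\rangle-1=\sum_{k\ge1}\eps^k\big\langle\big((L')^{-1}\mathbf K_e\big)^ky,y\big\rangle$$
is not zero.

All terms of this sum are non-negative. The sum is positive exactly when $1$ lies on a cycle of the directed graph of $\mathbf K_e$. The edges of that graph are $1\to n_e$, the edges $n\to f(n)$ for $n\in\mathcal N$, and the edges $n\to1$ for even $n\geq2$. By Lemma \ref{machine}, there is a cycle through $1$ if and only if $e\in\cle$.
\end{proof}

\section{From the symmetrized bidisc to the disc}

The symbols of the last section are not symmetric. A symmetric symbol must contain the flip of each of its factors, and then \eqref{mult} no longer inverts the middle operator. We restore an explicit inverse by symmetrizing additively.

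Fix an integer $b\ge2$ and a number $0<\theta<1$, and put
$$\Delta=(x-\theta y^b)(y-\theta x^b).$$
Let $H^2_0$ be the space of functions $F(y)$ in $H^2(\mathbb D)$ with $F(0)=0$. It is a subspace of $H^2$. Define $C$ on $H_0^2$ and $\Lambda:H^2\to H^2_0$ by
$$CF(y)=F(\theta y^b),\qquad \Lambda u(y)=u(\theta y^b,y)-u(y,\theta y^b).$$
Then $Cy^n=\theta^ny^{bn}$, so $\|C\|<1$. The operator $\Lambda$ is bounded, as in the proof of Proposition \ref{matrix}, and it vanishes on $\Delta H^2$.

\begin{theorem}\label{reduction}
Let $\kappa\in\mathcal A$ satisfy $\|\kappa\|_\infty<1$ and $\kappa(x,0)=0$, and consider the symmetric symbol
$$\varphi_\kappa=\bar x\bar y\,\Delta\cdot\Big(\frac1{1+\kappa}+\frac1{1+\tilde\kappa}-1\Big).$$
\begin{enumerate}
\item The Toeplitz operator on $H^2(\mathbb G)$ with this symbol is coupled to the operator
\begin{equation}\label{Lkappa}
L_\kappa=I-C+\Lambda\sum_{k\ge0}(-T_\kappa\sigma)^kT_\kappa\qquad\text{on }H^2_0 .
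\end{equation}
\item Let $q$ be a polynomial such that $q\kappa$ is a polynomial in $x,y$ divisible by $\Delta\tilde q$. If $F\in H^2_0$ and $T_\kappa F\in\tilde qH^2$, then
$$L_\kappa F=(I-C)F+\Lambda T_\kappa F .$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\chi$ be the function in parentheses. Its real part is bounded below by a positive constant, so $T_\chi$ is invertible on $\Ha$. On that space,
$$T_{\varphi_\kappa}=T_{xy}^*T_\chi T_\Delta .$$
The kernel of $T_{xy}^*$ in $\Ha$ is the range of the injective map $VF=F(y)-F(x)$, $F\in H^2_0$. Define $R:\Ha\to H^2_0$ by $Ru(y)=u(\theta y^b,y)$. It is onto because $RV=I-C$.

If $u\in\Ha$ and $Ru=0$, then $u$ vanishes on both curves $x=\theta y^b$ and $y=\theta x^b$, so $u/\Delta$ is holomorphic on $\mathbb D^2$. Since $|\Delta|\ge r^2(1-\theta)^2$ on $r\mathbb T^2$, it lies in $\Ha$. Thus $\ker R=\Delta\Ha$, and Lemma \ref{coupling} couples $T_{\varphi_\kappa}$ to $RT_\chi^{-1}V$.

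We now compute $T_\chi^{-1}$. Given $g\in\Ha$, define elements of $H^2$ by
$$v=(I+\sigma T_\kappa)^{-1}g,\qquad u=(I+T_\kappa)v .$$
Since $T_\kappa v=\sigma(g-v)=-g-\sigma v$, we have $u=v-\sigma v-g$. In particular $u\in\Ha$. By \eqref{mult},
$$T_\chi u=(I+T_\kappa)^{-1}u+\sigma(I+T_\kappa)^{-1}\sigma u-u=v-\sigma v-u=g .$$
Expanding $v$ in a Neumann series and using $(I-\sigma)g=2g$, we get
$$T_\chi^{-1}g=(I-\sigma)v-g=g+(I-\sigma)\sum_{k\ge0}(-T_\kappa\sigma)^kT_\kappa g .$$
Take $g=VF$. As $\kappa(x,0)=0$, the operator $T_\kappa$ annihilates functions of $x$ alone, so $T_\kappa g=T_\kappa F$. Applying $R$ proves (1).

For (2), write $q\kappa=\Delta\tilde q\,q'$ with a polynomial $q'$. For every $u\in H^2$,
$$T_\kappa\sigma(\tilde qu)=P(\kappa q\tilde u)=\Delta\tilde q\,q'\tilde u .$$
So $T_\kappa\sigma$ maps $\tilde qH^2$ into $\Delta\tilde qH^2$. Hence $\Lambda$ annihilates $(T_\kappa\sigma)^kT_\kappa F$ for every $k\ge1$.
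\end{proof}

\section{Invertibility on the symmetrized bidisc}

We shall choose $\kappa$ so that $L_\kappa$ runs the machine. The integer $\nu$ will be stored as the monomial $y^{m_\nu}$, where
$$m_\nu=b^3\big(\nu+\tfrac12\big).$$
The operator $C$ moves it to $y^{bm_\nu}$, and there $\Lambda T_\kappa$ applies $f$.

Two things have to be arranged. First, the divisibility required in Theorem \ref{reduction}(2) produces unwanted monomials. These are placed at exponents where $\kappa$ never acts on them. Second, the operator must be singular before the machine is added, although $\|\kappa\|_\infty<1$. For this we use Fej\'er's polynomials, which are small on the circle but have a large partial sum.

\subsection*{The symbols}
The constants are chosen in the following order. Put $G=1+\sum_{r\in\mathcal S}a_r$. The sums $\sum_{k\le N}k^{-1}\sin k\vartheta$ are bounded uniformly in $N$ and $\vartheta$; see \cite{Zygmund}. So we can fix $N$ for which
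$$h(t)=\frac1{H_N}\sum_{k=1}^N\frac{t^{-k}-t^k}{k},\qquad H_N=\sum_{k=1}^N\frac1k,$$
satisfies $|h(t)|<3^{-G}/16$ for $|t|=1$. Put
$$A=G(N+1),\qquad M=A+G+2,$$
and let $b>8M$ be a power of $2$. Now choose a rational $\theta<1$ so close to $1$ that the same bound on $h$ holds for $|t|=\theta^{-Gb}$, and that the rational number $\lambda$ defined by
\begin{equation}\label{lambda}
\lambda^{-1}=\theta^{(b^3+b^2)/2}\big(1-2^{1-b^2}\theta^{2b^4+2b^5}\big)
\end{equation}
is less than $2$. Define
\begin{align*}
t&=(xw^b/\theta)^{Gb},\\
\Omega&=\big(1-(\theta x^bw)^M\big)\big(1-2x^{2b^4}\big)\prod_{r\in\mathcal S}\big(1-2x^{Db^4}w^{a_rb^2}\big),\\
\Pi&=x^{b^2/2}\,w^{b^4/2}\,h(t)\,\Omega .
\end{align*}
The degree of $\Omega$ in $w$ is less than $Gb^2$. When the products are multiplied out, $\Pi$ becomes a linear combination of monomials $x^iw^j$ with $i>0$ and
\begin{equation}\label{exponents}
i\equiv\tfrac12b^2+kGb+\delta Mb\pmod{b^4},\qquad j=\tfrac12b^4+kGb^2+\delta M+ab^2 .
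\end{equation}
Here $1\le|k|\le N$, the number $\delta\in\{0,1\}$ records the choice made in the first factor of $\Omega$, and $a<G$ is the sum of those $a_r$ chosen in the last product. In particular, $|j-\frac12b^4|\le Ab^2$.

For a rational $\eps\in(0,1)$, to be fixed later, put
\begin{equation}\label{Q}
Q(X,W)=\frac{\lambda+\eps X^{n_e}}{1-\frac12W^2}+\eps K(X,W)=\sum_{\nu\ge0}Q_\nu(X)W^\nu,\qquad
\kappa_e=-\Pi\cdot Q(x^{b^2},w^{b^4}).
\end{equation}
Let $\kappa_*$ be the function obtained by setting $\eps=0$. Since $\|\Omega\|_\infty\le2\cdot3^G$, we have $\|\kappa_*\|_\infty<\frac12$. Also $\|\kappa_e-\kappa_*\|_\infty=O(\eps)$ uniformly in $e$. So Theorem \ref{reduction} applies for small $\eps$. We write $L_e$ and $L_*$ for the corresponding operators \eqref{Lkappa}. That formula shows that
\begin{equation}\label{close}
\|L_e-L_*\|=O(\eps)\quad\text{uniformly in }e .
\end{equation}

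\subsection*{The action on monomials}
For $\nu\geq0$, the \emph{window} number $\nu$ is the set of integers $bm_\nu+\rho$ with $|\rho|\le Ab^2$. We call $\rho$ the \emph{offset} of such an integer. The windows are disjoint. For $|\rho|\le Ab^2$, put
$$v_\rho=\Lambda P\big(\Pi\,y^{b^4/2+\rho}\big).$$

\begin{lemma}\label{action}
We have
\begin{equation}\label{v0}
v_0=\theta^{b^2/2}y^{b^3/2}\,\Omega(\theta y^b,1/y).
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item If $n\geq1$ lies in no window, then $L_ey^n=L_*y^n=(I-C)y^n$.
\item If $n=bm_\nu$, then $L_ey^n=(I-C)y^n-Q_\nu(\theta^{b^2}y^{b^3})\,v_0$.
\item If $n$ lies in a window and has offset $\rho$, then $L_*y^n-(I-C)y^n$ is a scalar multiple of $v_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
$$q_*=y^{2b^4}-\tfrac12,\qquad q=q_*\prod_{r\in\mathcal S}\big(y^{Db^4}-\tfrac12x^{a_rb^2}\big).$$
In the ring of Laurent polynomials in $x$ and $y$, the product $(y-\theta x^b)\tilde q$ divides $\Omega$. Also $x-\theta y^b$ divides $h(t)$, since $h(1)=0$. So $\Delta\tilde q$ divides $\Pi$. Neither $x$ nor $y$ divides $\Delta\tilde q$. Hence a polynomial divisible by a factor of $\Delta\tilde q$ in the Laurent ring is divisible by it in the polynomial ring.

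Now $y^{b^4}\Pi$ is a polynomial in $x,y$. In each fraction in \eqref{K} and \eqref{Q}, the numerator has lower degree in the second variable than the denominator. It follows that $q\kappa_e$ and $q\kappa_*$ are polynomials divisible by $\Delta\tilde q$, and that $q_*\kappa_*$ is a polynomial divisible by $\Delta\tilde q_*$.

We have the finite sum
\begin{equation}\label{Tkappa}
T_{\kappa_e}y^n=-\sum_{\nu\ge0}Q_\nu(x^{b^2})\,P\big(\Pi\,y^{n-\nu b^4}\big),
\end{equation}
and the same formula with $\eps=0$ for $\kappa_*$. If $n$ is not in window $\nu$, then by \eqref{exponents} the projection $P$ keeps all the monomials of $\Pi y^{n-\nu b^4}$ or none of them. The corresponding term then lies in $\Delta\tilde qH^2$. So (1) follows from Theorem \ref{reduction}(2).

If $n=bm_\nu$, the one remaining term involves
$$P\big(\Pi\,y^{b^4/2}\big)=x^{b^2/2}\,\Omega\cdot\frac1{H_N}\sum_{k=1}^N\frac{t^{-k}}k .$$
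This identity holds because $\Omega$ has lower degree in $w$ than $t$. The right side is divisible by $\tilde q$, so Theorem \ref{reduction}(2) applies again. It vanishes on the curve $y=\theta x^b$, and $t=1$ on the curve $x=\theta y^b$. This proves \eqref{v0} and (2).

Finally, $\tilde q_*$ depends on $x$ alone and divides $\Pi$ as a polynomial in $x,w$. So it divides every term of \eqref{Tkappa}, whatever $n$ is. When $\eps=0$ the $Q_\nu$ are constants, and Theorem \ref{reduction}(2) with $q_*$ in place of $q$ gives (3).
\end{proof}

The next lemma determines when a power of $C$ can bring a monomial of $v_\rho$ into a window.

\begin{lemma}\label{arith}
Let $n\geq 1$ and $k\ge0$. Suppose that $b^kn$ lies in a window and has offset $\rho'$.
\begin{enumerate}
\item Suppose that $n\equiv\frac12b^3+\tau\pmod{b^3}$, where
$$\tau=\rho+\delta M(b^2-1)-ab^2,\qquad |\rho|\le Ab^2,\quad\delta\in\{0,1\},\quad0\le a<G .$$
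Then $b\mid\rho'$. If $b\mid\rho$, then $b^2\mid\rho'$. If $b^2\mid\rho$, then $k=1$ and $\delta=\tau=\rho'=0$.
\item Suppose that $n\equiv\frac12b^2+\tau b\pmod{b^4}$ for an integer $\tau$ with $|\tau|<2M$. Then $\rho'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\rho'\equiv b^kn-\frac12b^4\pmod{b^4}$. Every point of a window is within $Ab^2<b^3/8$ of a multiple of $b^3$.

In (1), $|\tau|<2Mb^2<b^3/4$, and so $k\ne0$. Suppose that $k=1$. Then $\rho'=b\tau$, whence $|\tau|\le Ab<b^2$. If $\delta$ were $1$, we would have $\tau\ge(M-A-G)b^2-M>b^2$. Thus $\delta=0$ and $\tau\equiv\rho\pmod{b^2}$, and all three assertions follow.

Suppose next that $k\ge2$. Then $b^2\mid\rho'$. If $b^2\mid\rho$, then $b^kn\equiv-\delta Mb^k\pmod{b^4}$. This is within $b^4/8$ of a multiple of $b^4$, so it lies in no window, a contradiction.

In (2), $n$ is within $b^2$ of a multiple of $b^4$, and $bn$ is at distance more than $b^3/4$ from every multiple of $b^3$. For $k\ge3$, the number $b^kn$ is a multiple of $b^4$. Therefore $k=2$. Then $\rho'=\tau b^3$, which forces $\tau=0$.
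\end{proof}

\begin{lemma}\label{corank}
The operator $L_*$ is Fredholm of index zero, and $\Ran L_*+\mathbb Cv_0=H^2_0$.
\end{lemma}

\begin{proof}
For $0\le m\le3$, let $\mathcal V_m$ be the span of those $v_\rho$ for which $b^m\mid\rho$. These spaces are finite dimensional, and $\mathcal V_3=\mathbb Cv_0$. By Lemma \ref{action}, the operator $B=I-C-L_*$ has its range in $\mathcal V_0$. Since $I-C$ is invertible, $L_*$ is Fredholm of index zero and $\Ran L_*+\mathcal V_0=H^2_0$. It remains to prove that
\begin{equation}\label{descent}
\mathcal V_m\subseteq\Ran L_*+\mathcal V_{m+1}\qquad(m=0,1,2).
\end{equation}

For $n\ge1$ we have
$$y^n=L_*(I-C)^{-1}y^n+\sum_{k\ge0}BC^ky^n .$$
Thus, modulo $\Ran L_*$, the monomial $y^n$ is a combination of the vectors $v_{\rho'}$, where $\rho'$ runs over the offsets of those $b^kn$ which lie in windows. So \eqref{descent} follows from Lemma \ref{arith} once we know that every exponent occurring in $v_\rho$ has one of the two forms in that lemma.

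By \eqref{exponents}, the monomials of $P(\Pi y^{b^4/2+\rho})$ are the $x^iy^l$ with
$$l=\rho-kGb^2-\delta M-ab^2\ge0 .$$
The first substitution in $\Lambda$ turns such a monomial into a multiple of $y^{bi+l}$. This exponent has the form in Lemma \ref{arith}(1).

For the second substitution, pair the terms with $\delta=0$ and $\delta=1$. Before $P$ is applied, each pair is a multiple of
$$x^iy^l-\theta^Mx^{i+bM}y^{l-M},$$
which vanishes on the curve $y=\theta x^b$. So a pair contributes only if $P$ keeps its first term and removes its second, that is, if $0\le l<M$. The resulting exponent is $i+bl\equiv\frac12b^2+(kG+l)b\pmod{b^4}$. It has the form in Lemma \ref{arith}(2).
\end{proof}

\begin{theorem}\label{symm}
There is a computable sequence of rational symbols $\psi_e$ on $b\Gamma$ such that each $T_{\psi_e}$ is Fredholm of index zero on $H^2(\mathbb G)$, and $T_{\psi_e}$ is invertible if and only if $e\in\cle$.
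\end{theorem}

\begin{proof}
Being Fredholm of index zero and being surjective are open conditions on an operator. By \eqref{close} and Lemma \ref{corank}, we can therefore fix $\eps$ so that, for every $e$, we have $\|\kappa_e\|_\infty<1$, the operator $L_e$ is Fredholm of index zero, and
\begin{equation}\label{onto}
\Ran L_e+\mathbb Cv_0=H^2_0 .
\end{equation}
Define the rational symbol $\psi_e$ by $\psi_e\circ\pi=\varphi_{\kappa_e}$. By Theorem \ref{reduction}, it suffices to show that $L_e$ is invertible if and only if $e\in\cle$.

Call $n\ge1$ \emph{idle} if none of the numbers $b^kn$, $k\ge0$, lies in a window. Let $\mathcal I$ be the closed span of the monomials with idle exponents. It is invariant under $C$, and $L_e=I-C$ on it. Hence
\begin{equation}\label{idle}
L_e\mathcal I=\mathcal I .
\end{equation}
We write $\sim$ for equality modulo $\mathcal I$.

For $\mu\geq0$, consider $(\theta^{b^2}y^{b^3})^\mu v_0$. By \eqref{v0}, its exponents have the form in Lemma \ref{arith}(1) with $\rho=0$. By that lemma they are idle unless $\delta=a=0$. Every $a_r$ is positive, so the only factor of $\Omega$ which matters is $1-2x^{2b^4}$. We obtain
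$$(\theta^{b^2}y^{b^3})^\mu v_0\sim F_\mu,\qquad\text{where}\quad F_\mu=\theta^{m_\mu/b}\big(y^{m_\mu}-2\theta^{2b^4}y^{m_{\mu+2b^2}}\big).$$

The number $m_\nu$ lies in no window, and $b^2m_\nu$ is idle. Write $Q_\nu(X)=\sum_\mu Q_{\mu\nu}X^\mu$. Parts (1) and (2) of Lemma \ref{action} give
\begin{equation}\label{step}
L_e(I+C)y^{m_\nu}\sim y^{m_\nu}-\theta^{m_\nu}\sum_\mu Q_{\mu\nu}F_\mu .
\end{equation}
We apply this to the two monomials of $F_\nu$. If $\nu\in\mathcal N$, then $\nu+2b^2$ is odd and not divisible by $3$, so $Q_{\nu+2b^2}=0$. Hence
\begin{equation}\label{run}
L_e(I+C)F_\nu\sim F_\nu-\eps c_\nu F_{f(\nu)}\qquad(\nu\in\mathcal N),
\end{equation}
where $c_\nu=2^{-\lfloor\nu/D\rfloor}\theta^{m_\nu+m_\nu/b}$. If $\nu$ is even, then so is $\nu+2b^2$, and
\begin{equation}\label{halt}
L_e(I+C)F_\nu\sim F_\nu-c_\nu(\lambda F_0+\eps F_{n_e})\qquad(\nu\text{ even}),
\end{equation}
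where now $c_\nu=2^{-\nu/2}\theta^{m_\nu+m_\nu/b}\big(1-2^{1-b^2}\theta^{2b^4+2b^5}\big)$. In both cases $0<c_\nu<1$. The choice \eqref{lambda} means that $c_0\lambda=1$, so
\begin{equation}\label{start}
L_e(I+C)F_0\sim-\eps c_0F_{n_e}.
\end{equation}

Suppose that $e\in\cle$. By \eqref{idle} and \eqref{start}, the range of $L_e$ contains $\mathcal I$ and $F_{n_e}$. By \eqref{run}, it contains $F_\nu$ for each $\nu$ in the orbit of $n_e$, including the even number at which the orbit ends. By \eqref{halt} it contains $F_0$, and hence $v_0$. Now \eqref{onto} shows that $L_e$ is onto. Having index zero, it is invertible.

Suppose that $e\notin\cle$. Then the orbit $\nu_0=n_e$, $\nu_{k+1}=f(\nu_k)$ stays in $\mathcal N$. Put
$$F=F_0+\sum_{k\ge0}\eps^{k+1}c_0\,c_{\nu_0}\cdots c_{\nu_{k-1}}F_{\nu_k}.$$
The series converges because $\|F_\nu\|\le3$. Relations \eqref{start} and \eqref{run} telescope to give $L_e(I+C)F\in\mathcal I$. By \eqref{idle}, there is $F'\in\mathcal I$ with $L_e\big((I+C)F-F'\big)=0$. The coefficient of $y^{m_0}$ in $(I+C)F$ is $\theta^{b^2/2}$, and $m_0$ is not idle. So $(I+C)F\ne F'$, and $L_e$ is not injective.
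\end{proof}

\section{Trigonometric polynomials}

The denominators in Theorem \ref{bidisc} can be removed at the cost of a $2\times2$ matrix or of two more variables. For the latter we use the example of Douglas and Howe \cite{DH}.

\begin{theorem}\label{poly}
In each of the following classes there is a computable sequence of symbols with rational coefficients whose Toeplitz operators are Fredholm of index zero, the $e$-th being invertible if and only if $e\in\cle$:
\begin{enumerate}
\item $2\times2$ matrices of trigonometric polynomials, acting on $H^2(\mathbb D^2)\oplus H^2(\mathbb D^2)$;
\item scalar trigonometric polynomials, acting on $H^2(\mathbb D^4)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of the proof of Theorem \ref{bidisc}. Write $\gamma_e=g/g_0$, where $g_0$ is the product of the denominators in $K_e$. Then $g$ is a polynomial in $x,w$ with no zeros on the closed bidisc, and $xw$ divides $g_0-g$. Since $\bar xy=1/(xw)$,
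$$\varphi_e=\frac{g_1}{g}-\theta\bar xy,\qquad\text{where}\quad g_1=g_0-\theta\,\frac{g_0-g}{xw}.$$
Choose an integer $c$ with $c\geq\|g_1/g\|_\infty+1$ for all $e$, and put $g_2=g_1+cg$. The functions $g^{\pm1}$ and $g_2^{\pm1}$ lie in $\mathcal A$ and are bounded uniformly in $e$. Let
$$\Phi_e=\begin{pmatrix}g_2&gg_2\\ c+\theta\bar xy&g_2\end{pmatrix}.$$
By \eqref{mult}, the Schur complement of the lower right entry of $T_{\Phi_e}$ is
$$T_{g_2}-T_g(c+\theta T_{\bar xy})=T_{g_1}-\theta T_gT_{\bar xy}=T_gT_{\varphi_e}.$$
This proves (1).

Let $z_3,z_4$ be two more variables and put $\zeta=z_3\bar z_4$. A Toeplitz operator with symbol $\omega(\zeta)$ preserves the homogeneous polynomials of degree $n-1$ in $z_3,z_4$. It acts on them as the $n\times n$ Toeplitz matrix $T_n(\omega)$. Take
$$\omega_0(\zeta)=\Big(1-\frac3{4\zeta}\Big)\Big(1+\frac23\zeta\Big)^2 .$$
Up to a constant factor and the sign of $\zeta$, this is the symbol of Douglas and Howe.

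Proposition \ref{matrix} couples $T_{\omega_0}$ to the diagonal matrix whose entries are the partial sums of $\sum_{j\geq0}(j+1)(-\frac12)^j$. These are $1$, $0$, and then numbers in $[\frac14,\frac34]$. So $T_{\omega_0}$ is Fredholm with a one dimensional kernel. The constant term of $\omega_0$ is zero, so $T_1(\omega_0)=0$. Therefore the matrices $T_n(\omega_0)$ with $n\ge2$ have uniformly bounded inverses.

Put $\omega(\zeta)=\omega_0(\zeta^2)$. Separating even and odd indices gives
$$T_n(\omega)\cong T_{\lceil n/2\rceil}(\omega_0)\oplus T_{\lfloor n/2\rfloor}(\omega_0).$$
Thus $T_1(\omega)$ and $T_2(\omega)$ are zero, $T_3(\omega)\cong T_2(\omega_0)\oplus0$, and the $T_n(\omega)$ with $n\ge4$ have uniformly bounded inverses. For a rational $\eta>0$, define
$$\Psi_e=\omega(\zeta)+\eta\big(gg_2\,\bar\zeta+g_2+(c+\theta\bar xy)\zeta\big).$$
Then $T_{\Psi_e}$ is the direct sum over $n\ge1$ of $n\times n$ matrices of operators on $H^2$.

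The first summand is $\eta T_{g_2}$, and the second is $\eta T_{\Phi_e}$. In the third, the block of even indices is invertible for small $\eta$, and its Schur complement is $\eta T_{g_2}+O(\eta^2)$. The summands with $n\geq4$ are within $O(\eta)$ of $T_n(\omega)\otimes I$. These estimates are uniform in $n$ and $e$. So one small $\eta$ makes every $T_{\Psi_e}$ the direct sum of $\eta T_{\Phi_e}$ and an invertible operator.
\end{proof}

\begin{remark}
An unused variable replaces $T$ by $T\otimes I$, which is Fredholm only if $T$ is invertible. Hence invertibility remains undecidable in all higher dimensions. Moreover, \emph{Fredholmness} is undecidable for scalar rational symbols on $\mathbb T^3$ and for scalar trigonometric polynomials on $\mathbb T^5$. So the two variable Fredholm criterion recalled in Section 1 has no effective counterpart in three variables.
\end{remark}

\section{The Coburn alternative and the norm of the inverse}

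An example in Section 4 of \cite{BDS} shows that Coburn's alternative can fail on $H^2(\mathbb G)$. We now see that there is no way of telling in general when it fails. We also determine the exact difficulty of the invertibility problem. The upper bound uses a standard localization of band operators; compare \cite{LS}.

\begin{theorem}
Consider the class of rational symbols on $b\Gamma$, the class of rational symbols on $\mathbb T^2$, or either class in Theorem \ref{poly}.
\begin{enumerate}
\item The set of symbols $\varphi$ in the class for which $T_\varphi$ is invertible is recursively enumerable, and it is many-one equivalent to the halting set.
\item No algorithm decides whether at least one of $T_\varphi$ and $T_\varphi^*$ is injective.
\item There is no computable function $\beta$ on the class such that $\|T_\varphi^{-1}\|\le\beta(\varphi)$ whenever $T_\varphi$ is invertible.
\item If ZFC is consistent, then the class contains a symbol whose Toeplitz operator is not invertible, although this cannot be proved in ZFC.
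\end{enumerate}
\end{theorem}

\begin{proof}
We first show that the bottom $\ell(\varphi)$ of the spectrum of $B=T_\varphi^*T_\varphi$ can be computed to any given accuracy. A rational symbol can be effectively approximated in the uniform norm by trigonometric polynomials, so we may assume that $\varphi$ is one.

Use the monomial basis, indexed by $\mathbb Z_+^d$. On $\Ha$, use the basis $2^{-1/2}(x^iy^j-x^jy^i)$, indexed by $i>j\ge0$. In either case $B$ is a band matrix. Cut the index set by a grid of cubes of side $n$, keep only the diagonal blocks of $B$, and average over the $n^d$ translates of the grid. The effect is to multiply the entry $B_{\alpha\alpha'}$ by $\prod_i(1-|\alpha_i-\alpha'_i|/n)_+$. So the average is within $c/n$ of $B$, for a computable constant $c$. If $\ell_n$ is the least eigenvalue of any of the blocks, it follows that
$$\ell_n-c/n\le\ell(\varphi)\le\ell_n .$$
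The entry $B_{\alpha\alpha'}$ depends only on $\alpha-\alpha'$ and on those distances from $\alpha$ to the walls of the index set which are below a computable bound. Hence there are only finitely many different blocks, and they can be listed. So $\ell_n$ and $\ell(\varphi)$ are computable.

The same holds for $T_\varphi T_\varphi^*$. The operator $T_\varphi$ is invertible exactly when both numbers are positive, and in that case a finite computation confirms it. Together with Theorems \ref{bidisc}, \ref{symm} and \ref{poly}, this proves (1).

Now let $\cle$ be the halting set, and consider the sequence of symbols given by the relevant theorem. The operators have index zero, so the property in (2) is equivalent to invertibility for them. This proves (2). If $\beta$ existed, each of these symbols would satisfy either $\ell(\varphi)=0$ or $\ell(\varphi)\ge\beta(\varphi)^{-2}$. We could compute which, and so decide $\cle$. This proves (3).

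For $e\in\cle$, the finite computation above is a proof in ZFC that the $e$-th operator is invertible. By consistency, ZFC does not prove the opposite. If ZFC proved non-invertibility for every $e\notin\cle$, then a search through all proofs would enumerate the complement of $\cle$. This is impossible, and (4) follows.
\end{proof}

\begin{remark}
We have not settled the case of \emph{scalar} trigonometric polynomials on $\mathbb T^2$, on $\mathbb T^3$ or on $b\Gamma$. In Theorems \ref{bidisc} and \ref{symm}, both the numerator and the denominator of the symbol carry part of the program.
\end{remark}

\end{document}
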